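\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\def\t{{\cal T}}
\def\eg{{\bf e}}
\def\ov{\overline}
\def\un{\underline}
\def\cq{\hfill$\square$\medskip}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\bf A SHORT PROOF OF THE INVARIANCE PRINCIPLE FOR CONDITIONED TREES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le Gall proved that a large critical Galton-Watson tree, labelled by a
symmetric random walk and conditioned to have positive labels, converges after
rescaling to the conditioned Brownian snake. We give a short proof of this
theorem under its original assumptions. The conditioned tree is attached to a
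tree of fixed size which is made to contain all the minimal labels. The
resulting tree has a bounded number of admissible roots, and tightness follows
by counting them. The limit is then identified by cutting the tree at one
vertex.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of Le Gall's invariance
principle \cite{LG} for tree-indexed random walks conditioned to stay positive.
That theorem was motivated by the asymptotics of Chassaing and Schaeffer
\cite{CS} for random quadrangulations, which are coded by trees with positive
labels.

Consider a critical Galton-Watson tree conditioned to have $n$ edges. By a
theorem of Aldous \cite{Al}, its rescaled contour function converges to a
normalized Brownian excursion $\eg$. Now give each vertex a real label, the
increments along the edges being independent with a common symmetric law.
Janson and Marckert \cite{JM} showed that the tree and its labels converge
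jointly to the Brownian snake $(\eg,Z^0)$. Le Gall and Weill \cite{LGW}
defined the conditioned snake $(\ov\eg^0,\ov Z^0)$ by starting the snake from
$r>0$, conditioning it to be positive, and letting $r$ tend to $0$. They also
showed that it is the snake $(\eg,Z^0)$ re-rooted at its minimum, an object
which appears in the work of Marckert and Mokkadem \cite{MM}. The main result
of \cite{LG}, Theorem \ref{main} below, says that $(\ov\eg^0,\ov Z^0)$ is the
scaling limit of the discrete tree started from a fixed label $x\geq0$ and
conditioned to have positive labels.

The proof in \cite{LG} has two stages. The conditioned tree is first compared
with the unconditioned tree re-rooted at its minimum. A spatial Markov property
is then used to restart it from a macroscopic height, where the conditioning is
not degenerate. The comparison is delicate, because re-rooting changes the law
of a Galton-Watson tree, the minimum may be attained many times, and for $x>0$
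the root need not be a minimum. In \cite{LG} one re-roots planted trees at
leaves. This requires a deviation estimate for the number of leaves, separate
identities for strict and weak minima, a lower bound for the probability that
the minimum is at a leaf, and several transfers of estimates from planted trees
to the trees of interest. Weill \cite{We} and Miermont and Weill \cite{MW}
follow the same lines for multitype trees, and we know of no other proof in the
general case.

We keep the two stages of Le Gall's plan, but replace the whole comparison by a
counting argument. We work with two Galton-Watson trees joined by an edge, a
model which is exactly invariant under re-rooting at any corner. We ask that
one of the two trees be the conditioned tree, and that the other, which we call
the {\it anchor}, have a fixed number $k$ of edges and reach lower labels than
the first. Every minimum then lies in the anchor. Consequently, at most $2k+1$
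rootings of a given tree can have this form, and all of them are next to the
minimum. This one observation deals with the offspring law, with ties and with
the starting point $x$. In the second stage we cut at a single ancestor of the
vertex visited halfway through the contour, and pass to the limit pathwise.

The measure on pairs of trees is the augmented Galton-Watson measure of Lyons,
Pemantle and Peres \cite{LPP}; see \cite{BJ} for size-conditioned trees with a
modified root. Re-rooting labelled trees at corners is familiar from the
uniform case \cite{MM}. Lemmas \ref{macro} and \ref{lower} correspond to
Lemma 7.1 and to half of Proposition 4.2 in \cite{LG}, and Lemma \ref{markov}
is a one-vertex form of the Markov property used there. They are all proved
below, and no result of \cite{LG} is assumed.

Here is the plan of the paper. Section 2 states the theorem and the results
that we quote, which are also quoted in \cite{LG}. Section 3 introduces the
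re-rooting invariant model, Section 4 proves tightness, and Section 5 completes
the proof. Section 6 is an optional complement. It shows that, when the limit
is defined by re-rooting, the continuous limit theorem of \cite{LGW} can be
dispensed with as well.

\section{Setting and statement of the theorem}

Let $\mu$ be an offspring distribution with mean $1$ and variance
$\sigma^2>0$, which is not supported on a proper subgroup of $\Z$ and satisfies
$\sum_k e^{\lambda k}\mu(k)<\infty$ for some $\lambda>0$. Let
$\gamma\neq\delta_0$ be a symmetric probability measure on $\R$ such that
$y^4\gamma([y,\infty))\to0$ as $y\to\infty$. We write $\rho^2$ for its variance
and put $\kappa=\rho^{-1}(\sigma/2)^{1/2}$.

A spatial tree is a finite plane tree $\t$ with real labels $(U_v,v\in\t)$.
Vertices are coded as usual by words of integers, the root being $\varnothing$.
We write $|\t|$ for the number of {\it edges}, and
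$\un U=\inf\{U_v:v\neq\varnothing\}$. Under $\P_x$, the tree $\t$ is
Galton-Watson with offspring distribution $\mu$, the root has label $x$, and,
given the tree, the increments of the labels along the edges are independent
with law $\gamma$. The Otter-Dwass formula and the local limit theorem give the
classical estimate (see \cite{Pit})
\begin{equation}\label{size}
\pi_n:=\P_0(|\t|=n)\sim(\sigma\sqrt{2\pi})^{-1}\,n^{-3/2}.
\end{equation}
For $x\geq0$ and $n$ large, we set
$$\P^n_x=\P_x(\,\cdot\mid|\t|=n),\qquad
\ov\P^n_x=\P^n_x(\,\cdot\mid\un U>0).$$
Below, $n$ is always assumed to be large, and $c,K$ denote positive constants
which depend only on $\mu,\gamma,x$ and may change from line to line.

If $|\t|=n$, the contour of $\t$ goes around the tree in $2n$ steps, from the
root back to the root. Let $C(i)$ and $V(i)$ be the generation and the label of
the vertex visited at time $i$, and interpolate linearly. The rescaled contour
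of the spatial tree is the element
$$X=X(\t)=\Big({\sigma\over2}\,{C(2nt)\over n^{1/2}}\;,\;
\kappa\,{V(2nt)\over n^{1/4}}\Big)_{0\leq t\leq1}$$
of $C([0,1],\R)^2$, a space which we equip with the uniform norm.

Let $\eg$ be a normalized Brownian excursion. Given $\eg$, let $Z^0$ be the
continuous centered Gaussian process on $[0,1]$ with covariance
$\min_{[s,t]}\eg$ at times $s\leq t$. Put $Z^r=r+Z^0$. For $r>0$, let
$(\ov\eg^r,\ov Z^r)$ be the pair $(\eg,Z^r)$ conditioned on $\min Z^r>0$.
Apart from (\ref{size}), we quote the following three facts.
\begin{description}
\item{\bf (A)} (\cite{JM}, Theorem 2.) Under $\P^n_0$, $X$ converges in
distribution to $(\eg,Z^0)$.
\item{\bf (B)} (\cite{LGW}, Proposition 2.5.) Almost surely, $Z^0$ attains its
minimum at a unique time $s_*\in(0,1)$.
\item{\bf (C)} (\cite{LGW}, Theorem 1.1.) As $r\downarrow0$, the pair
$(\ov\eg^r,\ov Z^r)$ converges in distribution. Its limit is by definition
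$(\ov\eg^0,\ov Z^0)$.
\end{description}

\begin{theorem}[Le Gall \cite{LG}, Theorem 2.2]\label{main}
For every $x\geq0$, the law of $X$ under $\ov\P^n_x$ converges weakly, as
$n\to\infty$, to the law of $(\ov\eg^0,\ov Z^0)$.
\end{theorem}

\noindent{\bf Remark.} The exponential moments of $\mu$ are used only through
(A). See Marzouk \cite{Ma} for that convergence when $\mu$ merely has finite
variance.

\section{Re-rooting at corners}

Let $(\t^-,U^-)$, $(\t^+,U^+)$ and $Y$ be independent, with respective laws
$\P_0$, $\P_0$ and $\gamma$. Form a spatial tree $\t$ by making the root of
$\t^+$ a new first child of the root of $\t^-$, and by using the labels $U^-$
on $\t^-$ and $Y+U^+$ on $\t^+$. Let $\Q$ be the law of this tree, and put
$$q_n=\Q(|\t|=n),\qquad \Q^n=\Q(\,\cdot\mid|\t|=n).$$
The three components can be read from $\t$. Note that the contour explores
$\t^-$ during its last $2|\t^-|$ steps.

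The corners of a tree with $n$ edges are the integer contour times, taken
modulo $2n$. Let $\theta_i\t$ be the spatial tree obtained by starting the
contour at corner $i$ and subtracting $V(i)$ from all labels. Then
$X(\theta_i\t)=\Theta_{i/2n}X(\t)$, where
$$\Theta_s(f,h)(t)=\Big(f(s)+f(s\oplus t)-2\min_{[s,s\oplus t]}f\;,\;
h(s\oplus t)-h(s)\Big).$$
Here $\oplus$ is addition modulo $1$, and the endpoints of the interval may
come in either order. On pairs such that $f\geq0$, $f(0)=f(1)=0$ and
$h(0)=h(1)$, the map $(s,f,h)\mapsto\Theta_s(f,h)$ is continuous.

\begin{lemma}\label{reroot}
{\rm(i)} The measure $\Q^n$ is invariant under every $\theta_i$.

{\rm(ii)} We have $c\,n^{-3/2}\leq q_n\leq K\,n^{-3/2}$.

{\rm(iii)} Under $\Q^n$, $X$ converges in distribution to $(\eg,Z^0)$.
\end{lemma}

\proof Under $\Q$, a given plane tree has probability
$\prod_v\mu(\deg v-1)$, where $\deg v$ is the number of neighbors of $v$.
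Re-rooting permutes the plane trees with $n$ edges and preserves this product.
It permutes the label increments and changes some of their signs. Since
$\gamma$ is symmetric, (i) follows.

We have $q_n=\sum_{i+j=n-1}\pi_i\pi_j\geq\pi_0\pi_{n-1}$. By (\ref{size}), the
terms with $i\wedge j\geq L$ contribute at most
$Kn^{-3/2}\sum_{i\geq L}\pi_i$. This proves (ii), by taking $L=0$, and shows
that $|\t^-|\wedge|\t^+|$ is tight under $\Q^n$. Given the two sizes $i$ and
$j$, the components are independent with laws $\P^i_0$, $\P^j_0$ and $\gamma$.
Hence $(C,V)$ is obtained from the contour functions of the larger tree by
adding constants and by inserting pieces at the two ends, and these constants,
as well as the durations and uniform norms of these pieces, are bounded in
probability. They disappear in the rescaling, so (iii) follows from (A). \cq

We record what (A) says about trees started from a macroscopic height. Fix from
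now on a continuous function $F:C([0,1],\R)^2\to[0,1]$, and set, for $r>0$,
$$\varphi(r)=E[F(\ov\eg^r,\ov Z^r)],\qquad
\varphi_m(r)=\ov\E^m_{\,r m^{1/4}/\kappa}[F(X)].$$

\begin{lemma}\label{macro}
The function $\varphi$ is continuous, and $\varphi_m\to\varphi$ uniformly on
compact subsets of $(0,\infty)$.
\end{lemma}

\proof By Lemma \ref{reroot} (i) and (iii), the law of $(\eg,Z^0)$ is invariant
under each $\Theta_s$. So $-\min Z^0$ has the law of $Z^0(\xi)-\min Z^0$, where
$\xi$ is uniform on $[0,1]$ and independent of the snake. It follows that
$P(\min Z^r>0)>0$ for $r>0$. It also follows that $P(\min Z^r=0)=0$. Indeed,
$P(Z^0(s)=Z^0(t))=0$ for $0<s<t<1$, so that by Fubini's theorem all level sets
of $Z^0$ are a.s.\ Lebesgue negligible.

Now let $r_m\to r>0$. By (A), if the root has label $r_mm^{1/4}/\kappa$, then
$X$ converges in distribution to $(\eg,Z^r)$. The conditioning event is a
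continuity set of positive probability for the limit, and so
$\varphi_m(r_m)\to\varphi(r)$. As this holds for every such sequence, both
assertions follow. \cq

\section{Tightness of conditioned trees}

We fix $x\geq0$. The only estimate that we need is the following one.

\begin{lemma}\label{lower}
We have $\P_x(|\t|=n,\ \un U>0)\geq c\,n^{-5/2}$.
\end{lemma}

\proof By monotonicity we may take $x=0$. At least one of the $2n$ corners of a
tree has minimal label, so Lemma \ref{reroot} (i) gives
$\Q^n(\min U=0)\geq1/2n$. We transfer this bound to $\P_0$ by grafting.

Choose $\ell\geq2$ with $\mu(\ell)>0$. Let $\tau$ be the complete $\ell$-ary
tree of height $2$, and let $u^-,u^+$ be two of its leaves. Let $H$ be the
event that $\t$ consists of $\tau$ with arbitrary trees grafted at $u^-$ and
$u^+$, and that the increments along all edges of $\tau$ are positive, except
possibly the increment $Y$ along the edge leading to $u^+$. Then $\P_0(H)>0$.
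Given $H$, the two grafted trees (with labels measured from their roots) and
$Y$ are independent with laws $\P_0$, $\P_0$ and $\gamma$. They are thus the
components of a tree $(\t',U')$ with law $\Q$, and $|\t'|=|\t|-|\tau|+1$.

On the two grafted trees, $U-U'$ is equal respectively to the label of $u^-$
and to the label of the parent of $u^+$. Both are positive, as are the labels
of the remaining non-root vertices. Thus $\min U'=0$ implies $\un U>0$. With
$n'=n-|\tau|+1$, we get
$$\P_0(|\t|=n,\ \un U>0)\geq\P_0(H)\,{q_{n'}\over2n'}\,,$$
and we conclude by Lemma \ref{reroot} (ii). \cq

Let ${\cal E}$ be the set of pairs $(f,h)\in C([0,1],\R)^2$ which vanish at $0$
and $1$ and are such that $h>0$ on $(0,1)$. By (B), the pair
$\Theta_{s_*}(\eg,Z^0)$ belongs to ${\cal E}$ a.s.

\begin{proposition}\label{tight}
The laws of $X$ under $\ov\P^n_x$ are tight, and every subsequential limit
gives full mass to ${\cal E}$.
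\end{proposition}

\proof Under $\Q$, the tree $\t^-$ is finite and its minimal label is
unbounded below. We can therefore fix an integer $k$ such that the event
$$A=\{|\t^-|=k,\ \min U^-<Y-x\}$$
has positive probability. The tree $\t^-$ is our anchor. Put
$$G=A\cap\{\un U^+>-x\},\qquad N=n+k+1.$$
Since $A$ is independent of $(\t^+,U^+)$, the tree $(\t^+,x+U^+)$ has law
$\ov\P^n_x$ under $\Q^N(\,\cdot\mid G)$. Moreover, by Lemmas \ref{lower} and
\ref{reroot} (ii),
\begin{equation}\label{mass}
\Q^N(G)={\Q(A)\,\P_x(|\t|=n,\ \un U>0)\over q_N}\geq{c\over N}\,.
\end{equation}

On $G$, the vertices of $\t^+$ have labels at least $Y-x$ in $\t$, while some
vertex of $\t^-$ has a smaller label. So every corner with minimal label is one
of $-2k,\ldots,0$ modulo $2N$. For an arbitrary spatial tree $\t$ with $N$
edges, let $i_*$ be the first corner with minimal label. It becomes the corner
$i_*-i$ of $\theta_i\t$. Hence
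$$\theta_i\t\in G\quad\Longrightarrow\quad
i\in\{i_*,i_*+1,\ldots,i_*+2k\}\ \hbox{ modulo }2N.$$
By Lemma \ref{reroot} (i), for every measurable function $\Phi\geq0$ on
$C([0,1],\R)^2$,
$$2N\,\Q^N\big(\Phi(X)\,{\bf1}_G\big)
=\Q^N\Big(\sum_{i=0}^{2N-1}\Phi(X(\theta_i\t))\,{\bf1}_G(\theta_i\t)\Big)
\leq\sum_{j=0}^{2k}\Q^N\big(\Phi(X(\theta_{i_*+j}\t))\big).$$
Together with (\ref{mass}), this yields
\begin{equation}\label{domin}
\Q^N\big(\Phi(X)\mid G\big)\leq
K\sum_{j=0}^{2k}\Q^N\big(\Phi(\Theta_{(i_*+j)/2N}X)\big).
\end{equation}

By Lemma \ref{reroot} (iii) and (B), $(i_*/2N,X)$ converges in distribution
under $\Q^N$ to $(s_*,(\eg,Z^0))$. Each of the $2k+1$ laws on the right of
(\ref{domin}) thus converges to the law of $\Theta_{s_*}(\eg,Z^0)$. It follows
that the laws of $X$ under $\Q^N(\,\cdot\mid G)$ are tight, and that their
subsequential limits are bounded by a constant times the law of
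$\Theta_{s_*}(\eg,Z^0)$. In particular these limits give full mass to
${\cal E}$.

Finally, on $G$, the contour functions of $(\t^+,x+U^+)$ are
$$\big(C(1+t)-C(1),\ x+V(1+t)-V(1)\big),\qquad0\leq t\leq2n=2N-2k-2.$$
So whenever $X(\t)$ converges in distribution along a subsequence, the rescaled
contour of $(\t^+,x+U^+)$ converges to the same limit. \cq

\section{Identification of the limit}

For a vertex $u$ of a spatial tree $\t$, let $\t^{[u]}$ be the spatial tree
formed by $u$ and its descendants, with unchanged labels. Let $\t^{(u)}$ be the
spatial tree left when the strict descendants of $u$ are removed.

Suppose that $|\t|=n$, and let $a>0$. Follow the path from the root to the
vertex visited at time $n$, the midpoint of the contour. Let $v_a$ be the first
vertex on this path, if there is one, such that $\kappa n^{-1/4}U_{v_a}\geq a$.
We set
$$m_a=|\t^{[v_a]}|,\qquad X_a=X(\t^{[v_a]}),\qquad
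y_a=\kappa\,m_a^{-1/4}\,U_{v_a}.$$
Let $\Gamma_a$ be the event that $v_a$ exists, $v_a\neq\varnothing$ and
$m_a\geq n/2$. On this event the preceding quantities are well defined, and
$y_a\geq a$.

\begin{lemma}\label{markov}
We have $\ov\E^n_x[F(X_a)\,{\bf1}_{\Gamma_a}]
=\ov\E^n_x[\varphi_{m_a}(y_a)\,{\bf1}_{\Gamma_a}]$.
\end{lemma}

\proof Fix a word $u\neq\varnothing$. Under $\P_x$, given that $u\in\t$ and
given $\t^{(u)}$, the tree $\t^{[u]}$ has law $\P_{U_u}$ by the branching
property. Put $m=n-|\t^{(u)}|$. The event $\{|\t|=n,\ \un U>0\}$ says that the
non-root labels of $\t^{(u)}$ are positive, and that $\t^{[u]}$ has $m$ edges
and positive non-root labels. So, under $\ov\P^n_x$, the conditional law of
$\t^{[u]}$ given $\t^{(u)}$ is $\ov\P^m_{U_u}$.

The vertex $u$ lies on the path defining $v_a$ if and only if
$g\leq n\leq g+2m$, where $g$ is the time of its first visit. Both $g$ and $m$,
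as well as the labels of the ancestors of $u$, can be read from $\t^{(u)}$.
Thus $\Gamma_a\cap\{v_a=u\}$ is determined by $\t^{(u)}$. It remains to sum
over $u$. \cq

The next lemma is deterministic.

\begin{lemma}\label{cut}
For $n$ in an infinite set of integers, let $\t_n$ be a spatial tree with $n$
edges. Suppose that $X(\t_n)=(f_n,h_n)$ converges to $(f,h)\in{\cal E}$, and
let $a_n\to0$ with $a_n>h_n(0)\geq0$. Then $\t_n\in\Gamma_{a_n}$ for $n$ large,
and the quantities associated with $\t_n$ satisfy
$$m_{a_n}/n\to1,\qquad y_{a_n}\to0,\qquad X_{a_n}\to(f,h).$$
\end{lemma}

\proof Since $h_n(1/2)\to h(1/2)>0$, the vertex $v_{a_n}$ exists for $n$ large.
It is not the root, because $a_n>h_n(0)$. Let $2ng_n$ and $2nd_n$ be the times
of its first and last visits, so that $g_n\leq1/2\leq d_n$. Its parent is
visited one step before the first time and one step after the second. Hence
$h_n<a_n$ at the points $g_n-1/2n$ and $d_n+1/2n$. As $h>0$ on $(0,1)$, this
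forces $g_n\to0$ and $d_n\to1$. Therefore $m_{a_n}/n=d_n-g_n\to1$. With
$\lambda_n=(n/m_{a_n})^{1/4}$ and $t_n=g_n+(d_n-g_n)t$, we have
$$y_{a_n}=\lambda_nh_n(g_n),\qquad
X_{a_n}(t)=\big(\lambda_n^2(f_n(t_n)-f_n(g_n)),\ \lambda_nh_n(t_n)\big),$$
and the last two assertions follow. \cq

\noindent{\bf Proof of Theorem \ref{main}:} By Lemma \ref{macro}, we can choose
a sequence $a_n>\kappa xn^{-1/4}$ which tends to $0$ so slowly that
\begin{equation}\label{slow}
\sup_{m\geq n/2}\ \sup_{a_n\leq r\leq1}|\varphi_m(r)-\varphi(r)|
\longrightarrow0.
\end{equation}
By Proposition \ref{tight}, it suffices to identify the limit $X_\infty$ of $X$
along a subsequence where it converges in distribution, and we know that
$X_\infty\in{\cal E}$ a.s. By Skorokhod's representation theorem, we may assume
that the convergence holds almost surely. Lemma \ref{cut} then shows that
$$F(X_{a_n})\,{\bf1}_{\Gamma_{a_n}}\longrightarrow F(X_\infty)
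\quad\hbox{a.s.}$$
It also shows that $a_n\leq y_{a_n}\to0$, so that by (\ref{slow}) and (C),
$$\varphi_{m_{a_n}}(y_{a_n})\,{\bf1}_{\Gamma_{a_n}}\longrightarrow
\lim_{r\downarrow0}\varphi(r)=E[F(\ov\eg^0,\ov Z^0)]\quad\hbox{a.s.}$$
By Lemma \ref{markov}, the left-hand sides of these two displays have the same
expectation. Dominated convergence gives
$E[F(X_\infty)]=E[F(\ov\eg^0,\ov Z^0)]$. Since $F$ is arbitrary, the theorem is
proved. \cq

\section{A complement on the re-rooted snake}

The result (C), which defines the limit in Theorem \ref{main}, was used only in
the last display above. One may prefer to define the conditioned snake as
$\Theta_{s_*}(\eg,Z^0)$, which has the same law by Theorem 1.2 of \cite{LGW}.
In that case (C) is not needed at all: it is enough to cut at a uniformly
distributed level. The device is similar to shift-coupling \cite{AT}.

\begin{proposition}
It follows from {\rm(A)} and {\rm(B)} alone that, under $\ov\P^n_x$, $X$
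converges in distribution to $\Theta_{s_*}(\eg,Z^0)$.
\end{proposition}

\proof Let ${\bf R}^n$ be the law of a tree with law $\Q^n$, re-rooted at a
corner chosen uniformly among those with minimal label. As in the proof of
Proposition \ref{tight}, $X$ converges under ${\bf R}^n$ to
$\Theta_{s_*}(\eg,Z^0)$. By Lemma \ref{reroot} (i), the density of ${\bf R}^n$
with respect to $\Q^n$ is $2n\,{\bf1}_{\{\min U=0\}}$ divided by the number of
corners with label $0$. When all labels of $\t^{[u]}$ are positive, this is a
function of $\t^{(u)}$. Let $\Gamma'_a$ be the part of $\Gamma_a$ where all
labels of $\t^{[v_a]}$ are positive. The proof of Lemma \ref{markov} shows that
$$D_n(a):=\big(F(X_a)-\varphi_{m_a}(y_a)\big)\,{\bf1}_{\Gamma'_a}$$
has mean zero under ${\bf R}^n$, as it does under $\ov\P^n_x$.

Take either family of laws, and a subsequence along which
$X=(f_n,h_n)\to X_\infty\in{\cal E}$ almost surely. We claim that a.s.
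\begin{equation}\label{average}
\lim_{r\downarrow0}\ \limsup_{n\to\infty}\ \Big|{1\over r}\int_r^{2r}
\big(D_n(a)-F(X_\infty)+\varphi(a)\big)\,da\Big|=0.
\end{equation}
Taking expectations and using dominated convergence, we then get
$$E[F(X_\infty)]=\lim_{r\downarrow0}{1\over r}\int_r^{2r}\varphi(a)\,da.$$
The right-hand side is the same for both families, so the proposition follows
from Proposition \ref{tight}.

To prove (\ref{average}), fix a realization and $\varepsilon\in(0,1)$, and put
$\lambda(a)=(n/m_a)^{1/4}$. If $r$ is small enough, then for all large $n$ and
all $a\in[r,2r]$, the event $\Gamma_a$ holds, $\lambda(a)\leq1+\varepsilon$ and
$|F(X_a)-F(X_\infty)|\leq\varepsilon$. Otherwise Lemma \ref{cut} would fail
along a further subsequence. Fix such an $r$. Since $h_n\geq r$ at the first
and last visits of $v_a$, these rescaled times stay in a compact subset of
$(0,1)$, and so $\Gamma'_a$ also holds for $n$ large. The increments of $h_n$
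over one step tend to $0$ uniformly, whence $y_a=a\lambda(a)+o(1)$. By Lemma
\ref{macro}, we obtain
$$\varphi_{m_a}(y_a)=\varphi(a\lambda(a))+o(1),$$
uniformly in $a\in[r,2r]$. Now $\lambda$ is a nondecreasing step function with
values in $[1,1+\varepsilon]$. So $a\mapsto a\lambda(a)$ maps $[r,2r]$
injectively into $[r,2r+2r\varepsilon]$, with slope at least $1$ on each piece.
As $0\leq\varphi\leq1$, it follows that
$$\int_r^{2r}\varphi(a\lambda(a))\,da\leq
\int_r^{2r}\varphi(a)\,da+2r\varepsilon,$$
and the same holds with $1-\varphi$ in place of $\varphi$. The upper limit in
(\ref{average}) is thus at most $3\varepsilon$. \cq

\begin{thebibliography}{99}

\bibitem{Al} {\sc Aldous, D.} (1993) The continuum random tree III.
{\it Ann. Probab.} {\bf 21}, 248--289.

\bibitem{AT} {\sc Aldous, D., Thorisson, H.} (1993) Shift-coupling.
{\it Stochastic Process. Appl.} {\bf 44}, 1--14.

\bibitem{BJ} {\sc Berzunza Ojeda, G., Janson, S.} (2020) The distance profile
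of rooted and unrooted simply generated trees. arXiv:2009.00572.

\bibitem{CS} {\sc Chassaing, P., Schaeffer, G.} (2004) Random planar lattices
and integrated superBrownian excursion. {\it Probab. Theory Related Fields}
{\bf 128}, 161--212.

\bibitem{JM} {\sc Janson, S., Marckert, J.-F.} (2005) Convergence of discrete
snakes. {\it J. Theoret. Probab.} {\bf 18}, 615--645.

\bibitem{LG} {\sc Le Gall, J.-F.} (2005) An invariance principle for
conditioned trees. arXiv:math/0503263 (whose numbering we use). Published as:
A conditional limit theorem for tree-indexed random walk.
{\it Stochastic Process. Appl.} {\bf 116} (2006), 539--567.

\bibitem{LGW} {\sc Le Gall, J.-F., Weill, M.} (2006) Conditioned Brownian
trees. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 42}, 455--489.

\bibitem{LPP} {\sc Lyons, R., Pemantle, R., Peres, Y.} (1995) Ergodic theory on
Galton-Watson trees: speed of random walk and dimension of harmonic measure.
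{\it Ergodic Theory Dynam. Systems} {\bf 15}, 593--619.

\bibitem{MM} {\sc Marckert, J.-F., Mokkadem, A.} (2006) Limit of normalized
quadrangulations: the Brownian map. {\it Ann. Probab.} {\bf 34}, 2144--2202.

\bibitem{Ma} {\sc Marzouk, C.} (2018) Scaling limits of discrete snakes with
stable branching. arXiv:1802.08137.

\bibitem{MW} {\sc Miermont, G., Weill, M.} (2007) Radius and profile of random
planar maps with faces of arbitrary degrees. arXiv:0706.3334.

\bibitem{Pit} {\sc Pitman, J.} (2006) {\it Combinatorial Stochastic Processes}.
Lecture Notes in Math. {\bf 1875}. Springer, Berlin.

\bibitem{We} {\sc Weill, M.} (2006) Asymptotics for rooted planar maps and
scaling limits of two-type spatial trees. arXiv:math/0609334.

\end{thebibliography}

\end{document}
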